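\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\DeclareMathOperator{\Tr}{Tr}
\def\<{\langle}
\def\>{\rangle}
\def\PPM{\mathrm{PPM}}
\def\PWM{\mathrm{PWM}}

\begin{document}

\centerline{\bf On the Threshold for Optimality of Quantum Pulse Position Modulation}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\bigskip

\noindent A basic problem of optical communication is to find the modulator that loses the least information in an attenuation channel. Using the dynamical entropy ratio, we compare $d$-photon pulse position modulation (PPM) with all modulators that use at most $d$ photons per letter. For transmissivity $\eta$ and a memoryless source, we prove that PPM becomes exactly optimal when the min-entropy of a letter passes
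$$d\log(1+\eta)-\tfrac12\log d+O(1),$$
and that it is not optimal below this value. The optimality extends to sources with memory. For a fixed memoryless source, superpositions of photon numbers lose exponentially less information than PPM. We also correct the comparison of PPM and pulse width modulation given by Ohmura and Watanabe.

\tableofcontents

\section{Introduction}

The dynamical entropy of a source is the information it produces per letter, and the dynamical mutual entropy is the part of that information which reaches the receiver. Muraki and Ohya \cite{muraki} built quantum versions of both from Ohya's compound states \cite{ohya}. Their quotient, the entropy ratio, ranks modulators for a given source and channel.

In \cite{ow}, Ohmura and Watanabe applied this ratio to two modulators made of $d$-photon pulses, the pulse position modulator (PPM) and the pulse width modulator (PWM). For a memoryless source and an attenuation channel of transmissivity $\eta$, they obtained the ratio $1-(1-\eta)^d$ for PPM and stated that PWM never exceeds it.

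Optimization over all signal states has mostly been studied for long block codes. The capacity of the attenuation channel was found in \cite{gio}. Recently Mahmood, Wagner and Wilde \cite{mww} found the second-order term under mean and variance constraints on the photon number, and showed that number states attain it. These asymptotic results do not identify the best modulator for a prescribed source. Particular formats and receivers are analyzed in \cite{cp}, \cite{jkb}, \cite{lj}. The closest general method is comparison with an erasure channel through Doeblin coefficients \cite{hirche}, \cite{ghnw}. It settles our problem for signals with no coherence between photon numbers (Proposition \ref{diag}), but its conclusion turns out to be false for general signals.

In this paper we compare PPM with every modulator that uses at most $d$ photons per letter. The signals may be mixed, nonorthogonal, and entangled over any finite number of modes. We show that the answer depends on whether the largest letter probability lies below or above a threshold of order $\sqrt d\,(1+\eta)^{-d}$. Below it, PPM is exactly optimal. Above it, another modulator with orthogonal pure signals is strictly better. We locate the threshold up to a factor depending only on $\eta$, and we prove the optimality for stationary sources with memory as well. To our knowledge, neither this threshold nor the exponential gain of Theorem \ref{gain} has appeared before. We also show that the inequality of \cite{ow} holds for all sources only when the alphabet is binary.

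Section 2 describes the channel. Section 3 collects the facts about entropy that we need, and Sec.~4 reduces the comparison of dynamical mutual entropies to one letter. In Sec.~5 we compare the modulators and arrive at the main result, Theorem \ref{main}.

\section{Attenuation Channels}

This section fixes the channel and the notation. Let $0<\eta<1$, let $d\ge1$ be an integer, and put
$$\gamma:=1-\eta,\qquad q:=\gamma^d,\qquad N_d:=\frac{(1+\eta)^d}{\sqrt d}.$$
Logarithms are natural. A \emph{constant} is a positive number depending only on $\eta$.

Let $\mathcal H$ be the Fock space of finitely many modes, with creation operators $a_i^*$ and vacuum $\Omega$, and put $P:=|\Omega\>\<\Omega|$. All our states have bounded photon number, so we always work in a finite-dimensional subspace.

\begin{definition}
Let $V:\mathcal H\to\mathcal H\otimes\mathcal H$ be the isometry that sends $\Omega$ to $\Omega\otimes\Omega$ and replaces each $a_i^*$ by $\sqrt\eta\,a_i^*\otimes1+\sqrt\gamma\,1\otimes a_i^*$. The second factor holds the lost photons. The \emph{attenuation channel} is $\Lambda^*\rho:=\Tr_2V\rho V^*$.
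\end{definition}

This is the channel of \cite{ow}, applied to each mode. On $k$-photon vectors, $V$ is the $k$-th tensor power of $u\mapsto\sqrt\eta\,u\oplus\sqrt\gamma\,u$. Hence, if $\psi$ has $k$ photons, the component of $V\psi$ in which $j$ photons survive has squared norm
\begin{equation}\label{binom}
\binom kj\eta^j\gamma^{k-j}\|\psi\|^2 .
\end{equation}
For one mode, $\Lambda^*|d\>\<d|=\sum_jb_j|j\>\<j|$, where $b_j:=\binom dj\eta^j\gamma^{d-j}$ and $b_0=q$.

The threshold will come from the numbers
\begin{equation}\label{AT}
A_k:=\max_{0\le j\le k}\binom kj\eta^j,\qquad T_d:=\sum_{k=1}^dA_k\ge1 .
\end{equation}
The quotient $A_k/(1+\eta)^k$ is the largest probability of a binomial law with parameter $\eta/(1+\eta)$, which is of order $k^{-1/2}$ by Stirling's formula. Therefore $A_d/N_d$ and $T_d/N_d$ are bounded above and below by constants.

\section{Quantum Entropies}

We state the entropy formulas for positive matrices of arbitrary trace.

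\subsection{Entropy of Positive Matrices}

For $A\ge0$ put $S(A):=-\Tr A\log A$. Klein's inequality says that
\begin{equation}\label{klein}
S(A)\le-\Tr A\log B+\Tr(B-A)\qquad(\operatorname{supp}A\subset\operatorname{supp}B).
\end{equation}
Integrating each eigenvalue separately gives
\begin{equation}\label{int}
S(A)=\int_0^\infty\big[\log\det(1+A/t)-\log(1+1/t)\Tr A\big]\,dt .
\end{equation}
The next fact is known; see \cite{ahp}.

\begin{proposition}\label{sub}
For $B\ge0$, the difference $S(A+B)-S(A)$ is nonincreasing in $A\ge0$. Consequently, for $B_x\ge0$,
$$S\Big(A+\sum_xB_x\Big)-S(A)\le\sum_x\big[S(A+B_x)-S(A)\big].$$
\end{proposition}

\begin{proof}
By (\ref{int}), the difference depends on $A$ only through $\log\det(1+B^{1/2}(t+A)^{-1}B^{1/2})$, which is nonincreasing in $A$. For the second claim, add the $B_x$ one at a time.
\end{proof}

\begin{definition}
For $\tau\ge0$ on $\mathcal H$ and $u>0$, put
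\begin{equation}\label{schur}
\Sigma_\tau(u):=\min_{v\perp\Omega}\big\{\<\Omega+v,\tau(\Omega+v)\>+u\|v\|^2\big\}.
\end{equation}
\end{definition}

Thus $u+\Sigma_\tau(u)$ is the Schur complement of the $\Omega^\perp$ block of $u+\tau$. We also use
$$\ell(a,b):=\int_0^\infty\frac{du}{(u+a)(u+b)}=\frac{\log a-\log b}{a-b}\qquad(a,b>0).$$
This function is symmetric, decreases in each variable, and satisfies $\ell(a,b)\ge a^{-1}\log(a/b)$.

\subsection{Mutual Entropy of Ensembles}

A letter $X$ correlated with a quantum system $R$ is described by an \emph{ensemble}: matrices $\omega_x\ge0$ whose sum $\omega$ has trace one. With $H$ the Shannon entropy, put
$$H(X|R):=\sum_xS(\omega_x)-S(\omega),\qquad I(X;R):=H(X)-H(X|R).$$
The mutual entropy $I(X;R)$ is the Umegaki relative entropy of the compound state $\sum_x|x\>\<x|\otimes\omega_x$ with respect to the product of its marginals \cite{ohya}.

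As is well known, $H(X|R)$ is concave in the ensemble and does not decrease when a channel acts on $R$. Moreover, if two compound states on $M$ letters have trace distance $\frac12\|\cdot\|_1$ at most $\epsilon\le1$, their conditional entropies differ by at most
\begin{equation}\label{afw}
2\epsilon\log M+(1+\epsilon)\,h\Big(\frac\epsilon{1+\epsilon}\Big),
\end{equation}
where $h$ is the binary entropy \cite[Lemma 2]{winter}.

\section{Dynamical Mutual Entropy of Modulated Sources}

Here we define the entropy ratio and give a one-letter criterion for comparing two modulators.

A \emph{source} is a stationary process $(X_k)$ on $\{1,\dots,M\}$ with positive entropy rate. Its letters are represented by orthogonal rank-one projections $E_x$. Put
$$\lambda_*:=\sup\Pr\big(X_k=x_k\mid X_j=x_j\text{ for }1\le j\le n,\ j\ne k\big),$$
where the supremum runs over $1\le k\le n$ and all words $x_1\cdots x_n$ of positive probability. The sources of \cite{ow} are \emph{memoryless}, that is, products of one state $\sum_x\lambda_xE_x$. For them $\lambda_*=\max_x\lambda_x<1$, and $-\log\lambda_*$ is the min-entropy of a letter.

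\begin{definition}
A \emph{modulator} $\Gamma$ is a channel $\rho\mapsto\sum_x\Tr(E_x\rho)\Gamma_x$, where the \emph{signals} $\Gamma_x$ are density operators on $\mathcal H$. It is \emph{ideal} if the signals are pure and mutually orthogonal. We write $\mathcal M_d$ for the set of modulators, on any finite number of modes, whose signals are supported on vectors with at most $d$ photons in total.
\end{definition}

\begin{definition}
Let $B_k$ be the output system of the $k$-th letter, in the state $\Lambda^*\Gamma_{X_k}$. The \emph{dynamical entropy}, \emph{dynamical mutual entropy} and \emph{entropy ratio} are
$$\tilde S:=\lim_{n\to\infty}\frac{H(X_1\cdots X_n)}n,\quad
\tilde I(\Gamma):=\lim_{n\to\infty}\frac{I(X_1\cdots X_n;B_1\cdots B_n)}n,\quad
r(\Gamma):=\frac{\tilde I(\Gamma)}{\tilde S}.$$
\end{definition}

Both limits exist by subadditivity. For a memoryless source, $\tilde S=H(\lambda)$ and $\tilde I(\Gamma)=I(X_1;B_1)$. These are the quantities used in \cite{ow}. The supremum over Schatten decompositions taken there is attained at the decomposition into words, because any other compound state is obtained from this one by randomizing its label.

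The following argument adapts the classical tensorization of the ``more capable'' order \cite{km}.

\begin{proposition}\label{one}
Let $\Gamma,\Gamma'$ be modulators with outputs $B,B'$. Suppose that $H(X|RB)\ge H(X|RB')$ for every ensemble on $R$ with $\omega_x\le\lambda_*\omega$ for all $x$. Here the ensembles on $RB$ and $RB'$ are $\omega_x\otimes\Lambda^*\Gamma_x$ and $\omega_x\otimes\Lambda^*\Gamma'_x$. Then $r(\Gamma)\le r(\Gamma')$.
\end{proposition}

\begin{proof}
Replace $B_1,\dots,B_n$ by $B_1',\dots,B_n'$ one at a time. At step $k$, let $R$ consist of the other $n-1$ outputs. Its state $\sigma_y$ depends only on the word $y$ formed by the other letters, so
$$\omega_x=\sum_y\Pr(X_k=x,y)\,\sigma_y\le\lambda_*\sum_y\Pr(y)\,\sigma_y=\lambda_*\omega .$$
The chain rule gives
$$I(X_1\cdots X_n;RB_k)=I(X_1\cdots X_n;R)+H(X_k|R)-H(X_k|RB_k),$$
and the same holds for $B'_k$. Hence no step decreases the mutual entropy.
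\end{proof}

\section{Comparison of Modulators}

We begin with the two modulators of \cite{ow} and then turn to the whole class $\mathcal M_d$.

\subsection{Photon Number States}

\begin{definition}
On $M$ modes, PPM and PWM send the letter $x$ to the respective vectors
$$|0\>^{\otimes(x-1)}\otimes|d\>\otimes|0\>^{\otimes(M-x)},\qquad|d\>^{\otimes x}\otimes|0\>^{\otimes(M-x)}.$$
\end{definition}

\noindent{\bf PPM.} The output is $qP+(1-q)\sigma_x$, where $P,\sigma_1,\dots,\sigma_M$ have orthogonal supports. Thus for every ensemble on $R$,
\begin{equation}\label{ppm}
H(X|RB)=qH(X|R).
\end{equation}
In particular $r(\PPM)=1-q$ for a memoryless source, as in \cite{ow}. The standard erasure comparison \cite{hirche} gives the following.

\begin{proposition}\label{diag}
If the signals of $\Gamma\in\mathcal M_d$ commute with the total photon number, then $r(\Gamma)\le r(\PPM)$ for every source.
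\end{proposition}

\begin{proof}
Each output commutes with $P$ and has vacuum probability at least $q$. It therefore equals $qP+(1-q)\sigma'_x$ for a state $\sigma'_x$. There is a channel that fixes $P$ and sends every $\sigma_x$ to $\sigma'_x$, so Proposition \ref{one} applies.
\end{proof}

\noindent{\bf PWM.} This modulator uses up to $Md$ photons. Proposition \ref{diag} shows that it never beats PPM with $Md$ photons. With $d$ photons in every pulse, which is the setting of \cite{ow}, it can beat PPM.

\begin{theorem}\label{pwm}
For a memoryless source put $\pi_1:=\sum_x\lambda_xq^{x-1}$ and $\pi_k:=(1-q)\sum_{x\ge k}\lambda_xq^{x-k}$ for $2\le k\le M$. Then
\begin{equation}\label{pwmI}
\tilde I(\PWM)=H(\pi)-h(q)\sum_x\lambda_x\frac{1-q^{x-1}}{1-q}\ \ge\ H(\lambda)-\frac{h(q)}{1-q}.
\end{equation}
The inequality $r(\PPM)\ge r(\PWM)$ holds for all memoryless sources on $M\ge2$ letters if and only if $M=2$.
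\end{theorem}

\begin{proof}
The outputs are diagonal in the photon counts $(j_1,\dots,j_M)$. Let $K$ be the last occupied mode, with $K=1$ if all modes are empty. Given $x$, the counts have probability $1_{x\ge K}\,q^{x-K}\prod_{i\le K}b_{j_i}$, so $K$ is a sufficient statistic.

Given $X=x$, the variable $x-K$ is distributed as $\min(G,x-1)$, where $\Pr(G=g)=(1-q)q^g$. Hence $K$ has law $\pi$, and $H(K|X=x)=h(q)(1-q^{x-1})/(1-q)$. This proves the equality. Geometric laws maximize entropy under a bound on the mean, so
$$H(X|K)\le H(X-K)\le H(G)=h(q)/(1-q).$$

If $M=2$, the first mode is independent of the letter, and Proposition \ref{diag} applies to the second. If $M\ge3$, take $\lambda_1=1-\epsilon$ and $\lambda_3=\epsilon$. Then (\ref{pwmI}) gives $\tilde I(\PWM)=(1-q^2)\epsilon\log(1/\epsilon)+O(\epsilon)$. Hence $r(\PWM)\to1-q^2>1-q$ as $\epsilon\to0$.
\end{proof}

\begin{note}
Formula (\ref{pwmI}) corrects the value $-\sum_x(1-q)^x\lambda_x\log\lambda_x$ given in \cite{ow}, and Theorems 5 and 6 of that paper are false as stated. For example, take $d=1$, $\eta=1/2$ and $32$ equiprobable letters. Then PPM transmits $2.5$ bits and PWM transmits at least $3$ bits.
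\end{note}

\subsection{Sources of High Entropy}

When a signal has coherence between photon numbers, its output need not dominate $qP$. The next proposition takes the place of that property. For $1\le m\le d$ put
$$D_m:=2\min\Big\{T_d,\ 2^m\binom dm\Big\}\ge2,\qquad F_m(u):=\frac1{\gamma^m+D_m/u}.$$

\begin{proposition}\label{vac}
Let $\psi$ be a unit vector with at most $d$ photons, and let $w_m$ be the probability that it has $d-m$ photons. Then $\Lambda^*|\psi\>\<\psi|=qw_0P+\tau$, where $\tau\ge0$ and
$$\Sigma_\tau(qu)\ge q\sum_{m=1}^dw_mF_m(u)\qquad(u>0).$$
\end{proposition}

\begin{proof}
Let $\Psi_m$ be the component of $V\psi$ in which $d-m$ photons are lost. The vector $\Psi_0$ contributes $qw_0P$ to the output. The remainder is $\tau:=\sum_{m\ge1}\Tr_2|\Psi_m\>\<\Psi_m|$.

For $0\le i\le m$, the part of $\Psi_m$ that comes from $d-i$ input photons has $m-i$ output photons. By (\ref{binom}), its squared norm is $\gamma^{d-m}\binom{d-i}{m-i}\eta^{m-i}w_i$. Let $v\perp\Omega$ have $j$-photon components $v_j$, and put
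$$y_m:=\sum_{i=0}^{m-1}\|v_{m-i}\|\Big[\binom{d-i}{m-i}\eta^{m-i}w_i\Big]^{1/2}.$$
The triangle inequality gives
\begin{equation}\label{tri}
\<\Omega+v,\tau(\Omega+v)\>=\sum_{m\ge1}\big\|(\<\Omega+v|\otimes1)\Psi_m\big\|^2\ge q\sum_{m\ge1}\gamma^{-m}(\sqrt{w_m}-y_m)_+^2 .
\end{equation}

We bound the $y_m$ in two ways. Since $\binom{d-i}{m-i}\le\binom dm$, the Cauchy--Schwarz inequality gives $y_m^2\le\binom dm\|v\|^2$. Since $\binom{d-i}{m-i}\eta^{m-i}\le A_{d-i}$, the Minkowski and Cauchy--Schwarz inequalities give
$$\Big(\sum_my_m^2\Big)^{1/2}\le\|v\|\sum_{i=0}^{d-1}\sqrt{A_{d-i}w_i}\le\|v\|\sqrt{T_d}.$$
Together these yield
$$\sum_m\frac{y_m^2}{D_m}\le\sum_m\frac{y_m^2}{2T_d}+\sum_m\frac{y_m^2}{2^{m+1}\binom dm}\le\|v\|^2 .$$
Inserting this and (\ref{tri}) into (\ref{schur}), we find
\[
\Sigma_\tau(qu)\ge q\sum_{m\ge1}\min_{y\ge0}\Big\{\gamma^{-m}(\sqrt{w_m}-y)_+^2+\frac{uy^2}{D_m}\Big\}=q\sum_{m\ge1}w_mF_m(u).\qedhere
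\]
\end{proof}

This bound will enter the entropy through the integrals
$$J_m(z):=\int_1^\infty\frac{(z-1)\,du}{(\gamma^mu+3D_m)(u+z)}=\gamma^{-m}(z-1)\,\ell(z+1,U_m),\qquad U_m:=1+3D_m\gamma^{-m}.$$

\begin{proposition}\label{scalar}
There is a constant $C_0$ such that, for all $1\le m\le d$,
$$J_m(z)\ge-1-\log(1/q)\quad(z>0),\qquad J_m(z)\ge(1+\eta/2)\log z\quad(z\ge C_0N_d).$$
\end{proposition}

\begin{proof}
For $z\ge1$ we have $J_m(z)\ge0$. For $z<1$ we have
$$-J_m(z)\le\gamma^{-m}\ell(1,1+\gamma^{-m})=\log(1+\gamma^{-m})\le1+\log(1/q).$$

Now let $z\ge C_0N_d$ and $L:=\log z$. The sequence $N_d(1+\eta)^{-d/2}$ is bounded below by a constant. By taking $C_0$ large, we may therefore assume that $L$ exceeds any given constant and that $d\le\beta L$, where $\beta:=2/\log(1+\eta)$. Fix a constant $\epsilon<1$ with $\epsilon\log\frac{2e\beta}{\gamma\epsilon}\le\eta/4$. Note that $U_m\le4D_m\gamma^{-m}$.

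Suppose first that $m\le\epsilon L$. Since $\binom dm\le(ed/m)^m$,
$$U_m\le8\Big(\frac{2e\beta L}{\gamma m}\Big)^m\le8\Big(\frac{2e\beta}{\gamma\epsilon}\Big)^{\epsilon L}\le8e^{\eta L/4}.$$
Hence, for large $L$,
$$J_m(z)\ge\frac1\gamma\,\frac{z-1}{z+1}\Big[\Big(1-\frac\eta4\Big)L-\log8\Big]\ge\frac{1-\eta/2}{1-\eta}\,L\ge\Big(1+\frac\eta2\Big)L .$$

Suppose next that $m>\epsilon L$. Put $\kappa:=2/(\epsilon\log(1/\gamma))$, and take $C_0$ so large that $C_0N_d\ge8\kappa T_d$ for all $d$. Then $U_m\le8T_d\gamma^{-m}\le\gamma^{-m}(z+1)/\kappa$, so
$$J_m(z)\ge\frac{z-1}{z+1}\,\kappa\log\frac{\gamma^{-m}}\kappa\ge\frac{z-1}{z+1}\,(2L-\kappa\log\kappa).$$
This too is at least $(1+\eta/2)L$ for large $L$.
\end{proof}

\begin{theorem}\label{key}
There is a constant $c$ with the following property. Let $\Gamma\in\mathcal M_d$, and let $\varepsilon_x$ be the probability that $\Gamma_x$ has fewer than $d$ photons. If an ensemble on $R$ satisfies $\omega_x\le(c/N_d)\,\omega$ for all $x$, then
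\begin{equation}\label{keyineq}
H(X|RB)\ge qH(X|R)+q\sum_x\varepsilon_x\Tr\omega_x .
\end{equation}
\end{theorem}

\begin{proof}
The left side is concave in the signals and the right side is affine, so we may take the signals pure. We may also take $\omega$ invertible. By Proposition \ref{vac}, $\Lambda^*\Gamma_x=s_xP+\tau_x$ with $s_x:=q(1-\varepsilon_x)$. Put
$$p_x:=\Tr\omega_x,\qquad H_x:=\Tr\omega_x(\log\omega-\log\omega_x),$$
so that $H(X|R)=\sum_xH_x$.

\medskip\noindent\emph{Step 1: choice of constants.} Put
$$\theta:=\frac{\eta\log(1+\eta)}{8\log(1/\gamma)}<1,\qquad\zeta:=2+\theta\log\frac1q=2+\frac{\eta d}8\log(1+\eta).$$
Choose a constant $C_1\ge C_0$ so large that $z_0:=C_1N_d$ satisfies, for all $d$,
\begin{equation}\label{z0}
\frac\eta4\log z_0\ge\zeta+1+\log\frac1\theta .
\end{equation}
Set $c:=\eta\theta^2/(12C_1)$ and $\delta:=c/N_d=\eta\theta^2/(12z_0)\le\theta$. By (\ref{z0}) we have $1+\log(1/q)\le\theta^{-1}\log z_0$. Applying Proposition \ref{scalar} separately for $z\ge z_0$ and $z<z_0$, we get
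\begin{equation}\label{allz}
J_m(z)\ge\log z+\Big(\frac\eta2-\frac{3z_0}{\theta z}\Big)\log z_0\qquad(z>0).
\end{equation}

\medskip\noindent\emph{Step 2: separation of the letters.} Put
$$\Xi:=q\sum_x\varepsilon_x\omega_x\le q\omega,\qquad\Theta:=q\omega-(1-\theta)\Xi\ge\theta q\omega .$$
The average state of $RB$ is $\bar\rho=(q\omega-\Xi)\otimes P+\sum_x\omega_x\otimes\tau_x$. Its first term may vanish, so we enlarge it and work with
$$\rho':=\bar\rho+\theta\,\Xi\otimes P=\Theta\otimes P+\sum_x\omega_x\otimes\tau_x\le2\,\omega\otimes1 .$$
By (\ref{klein}) and the operator monotonicity of the logarithm,
\begin{equation}\label{e1}
S(\bar\rho)\le S(\rho')+\theta\Tr(\Xi\otimes P)(\log\rho'+1)\le S(\rho')+\theta\Tr\Xi(\log\omega+2).
\end{equation}

For $Y\ge0$ on $R$, let $\Delta_x(Y):=S(Y\otimes P+\omega_x\otimes\tau_x)-S(Y)$. Proposition \ref{sub} gives
\begin{equation}\label{e2}
S(\rho')\le S(\Theta)+\sum_x\Delta_x(\theta q\omega),\qquad
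S(\omega_x\otimes\Lambda^*\Gamma_x)\ge S(s_x\omega_x)+\Delta_x(q\omega_x).
\end{equation}
From $s_x\le q$ and from (\ref{klein}) we obtain, respectively,
\begin{align}
\sum_xS(s_x\omega_x)&\ge\sum_xs_xH_x-\Tr(q\omega-\Xi)\log(q\omega),\label{e3}\\
S(\Theta)&\le-\Tr\Theta\log(q\omega)+(1-\theta)\Tr\Xi .\label{e4}
\end{align}

Insert (\ref{e1})--(\ref{e4}) into $H(X|RB)=\sum_xS(\omega_x\otimes\Lambda^*\Gamma_x)-S(\bar\rho)$. The terms $\theta\Tr\Xi\log\omega$ cancel, and the remaining coefficient of $\Tr\Xi$ is $\theta\log q-1-\theta\ge-\zeta$. Therefore
\begin{equation}\label{sep}
H(X|RB)-qH(X|R)\ge\sum_x\big[G_x-q\varepsilon_x(H_x+\zeta p_x)\big],
\end{equation}
where $G_x:=\Delta_x(q\omega_x)-\Delta_x(\theta q\omega)$.

\medskip\noindent\emph{Step 3: estimate of $G_x$.} Fix $x$, and let $w_m$ be the weights of its signal. Take spectral decompositions $\omega_x=\sum_i\mu_i|\phi_i\>\<\phi_i|$ with $\mu_i>0$ and $\omega=\sum_j\nu_j|\phi'_j\>\<\phi'_j|$. Following Nussbaum and Szko{\l}a \cite{ns}, we use the overlaps $\pi_{ij}:=|\<\phi_i,\phi'_j\>|^2$, which satisfy $\sum_j\pi_{ij}=1$. Put $z_{ij}:=\theta\nu_j/\mu_i$.

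The $R\otimes\Omega^\perp$ block of $t+Y\otimes P+\omega_x\otimes\tau_x$ does not depend on $Y$. Its Schur complement is $t+Y+Z$, where
$$Z=\sum_iZ_i|\phi_i\>\<\phi_i|,\qquad Z_i:=\mu_i\Sigma_{\tau_x}(t/\mu_i).$$
Hence (\ref{int}) gives
$$G_x=\int_0^\infty\log\frac{\det\big(1+Z^{1/2}(t+q\omega_x)^{-1}Z^{1/2}\big)}{\det\big(1+Z^{1/2}(t+\theta q\omega)^{-1}Z^{1/2}\big)}\,dt .$$

Let $g_i:=1/(t+q\mu_i)$ and $g_i':=\sum_j\pi_{ij}/(t+\theta q\nu_j)$ be the diagonal entries of the two resolvents. Since $\omega_x\le\theta\omega$, we have $g'_i\le g_i$. The matrix in the numerator is diagonal, and Hadamard's inequality bounds the denominator. So the integrand is at least
$$\sum_i\log\frac{1+Z_ig_i}{1+Z_ig'_i}\ge\sum_i\frac{Z_i(g_i-g'_i)}{1+Z_ig_i}.$$
In the $i$-th term substitute $t=q\mu_iu$, and write $\sigma(u):=\Sigma_{\tau_x}(qu)/q$. Then
$$G_x\ge q\sum_i\mu_i\int_0^\infty\frac{\sigma(u)}{u+1+\sigma(u)}\sum_j\pi_{ij}\frac{z_{ij}-1}{u+z_{ij}}\,du .$$

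The sum over $j$ equals $1-g_i'/g_i\ge0$. We may thus discard $u<1$ and bound the first factor from below. For $u\ge1$, Proposition \ref{vac}, concavity and $D_m\ge2$ give
$$\frac{\sigma(u)}{u+1+\sigma(u)}\ge\sum_{m\ge1}\frac{w_mF_m(u)}{u+1+F_m(u)}\ge\sum_{m\ge1}\frac{w_m}{\gamma^mu+3D_m}.$$
It follows that
\begin{equation}\label{GJ}
G_x\ge q\sum_{m\ge1}w_m\sum_{i,j}\mu_i\pi_{ij}J_m(z_{ij}).
\end{equation}

The hypothesis $\omega_x\le\delta\omega$ implies
$$\sum_j\frac{\pi_{ij}}{z_{ij}}=\frac1\theta\big\<\phi_i,\omega_x^{1/2}\omega^{-1}\omega_x^{1/2}\phi_i\big\>\le\frac\delta\theta=\frac{\eta\theta}{12z_0}.$$
Averaging (\ref{allz}) over $j$ and using (\ref{z0}), we get
$$\sum_j\pi_{ij}J_m(z_{ij})\ge\sum_j\pi_{ij}\log\frac{\nu_j}{\mu_i}+\zeta+1 .$$
Since $\sum_{i,j}\mu_i\pi_{ij}\log(\nu_j/\mu_i)=H_x$ and $\sum_{m\ge1}w_m=\varepsilon_x$, inequality (\ref{GJ}) yields $G_x\ge q\varepsilon_x\big(H_x+(\zeta+1)p_x\big)$. With (\ref{sep}), this proves (\ref{keyineq}).
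\end{proof}

\subsection{Sources of Low Entropy}

We now show that the scale $N_d$ in Theorem \ref{key} cannot be improved.

\begin{theorem}\label{unstable}
There is a constant $C$ such that every memoryless source with $\lambda_*\ge C/N_d$ has an ideal modulator $\Gamma\in\mathcal M_d$ with $r(\Gamma)>r(\PPM)$.
\end{theorem}

\begin{proof}
Since $\lambda_*<1$, enlarging $C$ excludes any finite set of values of $d$. So let $d$ be large. Let the first letter have probability $\lambda=\lambda_*$, put $L:=\log(1/\lambda)>0$, and choose $m\ge1$ with $\binom dm\eta^m=A_d$. In PPM, replace the pulse of the first letter by
$$\sqrt{1-\varepsilon}\,|d\>+\sqrt\varepsilon\,|d-m\> .$$
The new modulator is ideal and belongs to $\mathcal M_d$.

Let $\rho_\varepsilon$ be the output of this pulse, a matrix on the span of $|0\>,\dots,|d\>$. Up to a term independent of $\varepsilon$, the entropy $H(X|B)$ equals
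$$\Phi(\varepsilon):=S(\lambda\rho_\varepsilon)-S\big(\lambda\rho_\varepsilon+(1-\lambda)qP\big).$$
For a positive definite diagonal matrix $A=\operatorname{diag}(a_j)$ and a Hermitian $W$,
$$S(A+W)=S(A)-\sum_jW_{jj}(1+\log a_j)-\frac12\sum_{j,k}|W_{jk}|^2\ell(a_j,a_k)+O(\|W\|^3).$$
Apply this to both terms of $\Phi$, with $d,\lambda$ fixed and $W=\lambda(\rho_\varepsilon-\rho_0)=O(\sqrt\varepsilon)$. The two base points differ only in their vacuum entries, which are $\lambda q$ and $q$. So all terms without the index $0$ cancel. The nonzero entries in row $0$ of $W$ satisfy
$$W_{00}=\lambda\varepsilon q(\gamma^{-m}-1),\qquad|W_{0m}|^2=\lambda^2\varepsilon(1-\varepsilon)q\gamma^{-m}b_m .$$
With $t:=q/b_m=\gamma^m/A_d$, this gives
$$\lim_{\varepsilon\downarrow0}\frac{\Phi(\varepsilon)-\Phi(0)}{\lambda q\varepsilon}=(\gamma^{-m}-1)L-\gamma^{-m}\big[\ell(t,1)-\ell(te^L,1)\big].$$
Put $f(y):=y\,\ell(y,1)=\ell(y,1)+\log y$. The right side is then
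$$\varphi(L):=\gamma^{-m}\big[f(te^L)-f(t)\big]-L .$$

The function $f(e^s)=\frac s2+\frac s2\coth\frac s2$ is convex in $s$. Hence $\varphi$ is convex, and $\varphi(0)=0$. Put $\kappa:=4\log(1/\gamma)/\log(1+\eta)\ge4$ and $L_0:=\log(A_d/\kappa)$, so that $te^{L_0}=\gamma^m/\kappa$. Since $0\le f(y)\le2y\log(1/y)$ for $y\le1/2$,
$$\varphi(L_0)\le\frac2\kappa\Big(d\log\frac1\gamma+\log\kappa\Big)-\log\frac{A_d}\kappa=-\frac d2\log(1+\eta)+O(\log d)<0 .$$
By convexity, $\varphi<0$ on $(0,L_0]$. Thus a small $\varepsilon>0$ lowers $H(X|B)$ whenever $\lambda\ge\kappa/A_d$. The claim follows because $A_d/N_d$ is bounded below.
\end{proof}

For a fixed source and large $d$, a much larger improvement is possible. Recall that PPM loses the information $\tilde S-\tilde I(\PPM)=qH(\lambda)$.

\begin{theorem}\label{gain}
There are constants $c',C'$ such that, for all $d$ and $M$, some ideal modulator $\Gamma\in\mathcal M_d$ satisfies
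$$\tilde S-\tilde I(\Gamma)\le C'M^2e^{-c'd}\,q$$
for every memoryless source on $M$ letters.
\end{theorem}

\begin{proof}
Let $\alpha:=\xi\sqrt d$, where the constant $\xi<1$ is chosen below. Send the letter $x$ in mode $x$ as the unit vector
$$\psi:=\frac{(a^*+\sqrt\eta\,\alpha)^d\,\Omega}{\sqrt{d!\,\mathcal N}},\qquad\mathcal N=\sum_{k=0}^d\binom dk\frac{(\eta\alpha^2)^k}{k!}.$$
The term with $k=\lfloor\sqrt\eta\,\xi d/2\rfloor$ is at least $4^k$, because $\binom dk/k!\ge(d/k^2)^k$ for $k\ge1$. Thus $\mathcal N\ge2^{\sqrt\eta\,\xi d}/4$.

The operator $e^{\alpha a}$ replaces $a^*$ by $a^*+\alpha$. Hence $V\psi=\mathcal N^{-1/2}(e^{\alpha a}\otimes1)V|d\>$, and the output is
$$\rho=\mathcal N^{-1}\sum_jb_j\,e^{\alpha a}|j\>\<j|e^{\alpha a^*}.$$

We bound $\Sigma_\rho$ by test vectors. For $1\le n\le d+1$, let $\chi_n$ be the projection of $e^{-\alpha a^*}\sum_{j<n}\alpha^j|j\>/\sqrt{j!}$ onto the vectors with at most $d$ photons. Summing the alternating binomial coefficients gives
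$$\chi_n=\Omega+\sum_{k=n}^d(-1)^{k-n+1}\binom{k-1}{n-1}\frac{\alpha^k}{\sqrt{k!}}\,|k\> .$$
Therefore $\<\chi_n,\rho\chi_n\>=\sum_{j<n}W_j$ and $\|\chi_n-\Omega\|^2\le\sum_{k\ge n}(4\alpha^2)^k/k!\le W'_n$, where
$$W_j:=\frac{b_j\alpha^{2j}}{\mathcal N\,j!}\le\frac q{\mathcal N}\frac{(d\alpha^2\eta/\gamma)^j}{j!^2},\qquad W'_j:=e^{4\alpha^2}\frac{(4\alpha^2)^j}{j!}.$$
Given $u$, take the least $n\in\{1,\dots,d\}$ with $uW'_n\le W_n$. If there is none, take $\chi_{d+1}=\Omega$. In either case (\ref{schur}) gives
$$\Sigma_\rho(u)\le W_0+\sum_{j=1}^d\min(W_j,uW'_j)\le\frac q{\mathcal N}+u^{1/3}\sum_jW_j^{2/3}(W'_j)^{1/3}.$$

Put $y:=4^{1/5}(\eta/\gamma)^{2/5}\xi^{6/5}d$. The last sum is at most $(q/\mathcal N)^{2/3}e^{4\alpha^2/3}\sum_j(y^j/j!)^{5/3}$, and $\sum_j(y^j/j!)^{5/3}\le e^{5y/3}$. Hence
\begin{equation}\label{qq}
\Sigma_\rho(u)\le q'+(q')^{2/3}u^{1/3},\qquad q':=\frac q{\mathcal N}\,e^{2\alpha^2+5y/2}.
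\end{equation}
As $\xi\to0$, both $\xi^2$ and $\xi^{6/5}$ are $o(\xi)$. We can therefore fix $\xi$ and a constant $c'<\log(1/\gamma)$ so that $e\xi^2\le\gamma^4$ and $q'\le4qe^{-c'd}$ for all $d$.

The $\Omega^\perp$ blocks of the $M$ outputs have orthogonal supports. Taking Schur complements in (\ref{int}), we obtain
$$H(X|B)=\int_0^\infty\log\frac{\prod_x(1+\sigma_x)}{1+\sum_x\sigma_x}\,dt,\qquad\sigma_x:=\frac{\Sigma_\rho(t/\lambda_x)}{t/\lambda_x},$$
where letters of probability zero are omitted. Induction on $M$, using $\frac{(1+s)(1+\sigma)}{1+s+\sigma}\le1+s\sigma$, bounds the integrand by $\sum_{x<x'}\log(1+\sigma_x\sigma_{x'})$. By (\ref{qq}), $\sigma_x\le q'/t+(q'/t)^{2/3}$. Thus
$$H(X|B)\le\binom M2q'\int_0^\infty\log\big(1+(s^{-1}+s^{-2/3})^2\big)\,ds,$$
and the integral is finite.

It remains to make the signals orthogonal. Delete the vacuum component of $\psi$ and normalize. This moves each signal by the trace distance $|\<\Omega,\psi\>|\le(e\xi^2)^{d/2}\le q^2$. By (\ref{afw}), $H(X|B)$ changes by $O\big(q^2(d+\log M)\big)$, which is absorbed in the stated bound.
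\end{proof}

\subsection{The Optimality Threshold}

Combining the preceding estimates gives the main result.

\begin{theorem}\label{main}
For every $0<\eta<1$ there are $c,C>0$ such that the following hold for all $d\ge1$ and all finite alphabets.
\begin{enumerate}
\item If a stationary source satisfies $\lambda_*\le c\sqrt d\,(1+\eta)^{-d}$, then
$$r(\PPM)\ge r(\Gamma)\qquad\text{for every }\Gamma\in\mathcal M_d .$$
If the source is also memoryless, the maximum is $1-(1-\eta)^d$, and every maximizer sends each letter of positive probability with exactly $d$ photons.
\item If a memoryless source satisfies $\lambda_*\ge C\sqrt d\,(1+\eta)^{-d}$, then
$$r(\PPM)<r(\Gamma)\qquad\text{for some ideal }\Gamma\in\mathcal M_d .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{key} and (\ref{ppm}) verify the hypothesis of Proposition \ref{one} with $\Gamma'=\PPM$. This gives the inequality in part 1. For a memoryless source, take $R$ trivial in (\ref{keyineq}). Then
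$$\tilde I(\Gamma)\le(1-q)H(\lambda)-q\sum_x\lambda_x\varepsilon_x ,$$
so a maximizer has $\lambda_x\varepsilon_x=0$ for all $x$. Part 2 is Theorem \ref{unstable}.
\end{proof}

The theorem does not decide the range between the two constants, which we have not optimized. For $M$ equiprobable letters, it says that PPM becomes the most efficient modulator with at most $d$ photons when $M$ reaches the order $(1+\eta)^d/\sqrt d$, and not before.

\end{document}
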